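# The Infrared Limit of Generalized Sachdev-Ye-Kitaev Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-flavor SYK model of Gross and Rosenhaus has a conformal solution, obtained by dropping the kinetic term from the Schwinger-Dyson equations. We prove that the full equations flow to it. We allow any number of flavors and any flavor fractions, provided each flavor appears at least twice in the interaction. The full equations have exactly one physical solution at every temperature, and it is analytic in the temperature. At low temperature each two-point function approaches its conformal form with a definite normalization, in spite of the marginal operators that rescale the flavors. The entropy approaches its zero-temperature value at a power rate, and the ladder kernel attains the maximal chaos exponent. The main tool is an exact formula for the specific heat as a sum of squares.

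## 1. Introduction

The SYK model [1, 2, 3] is usually solved in two steps. At large $N$ one derives closed equations for the two-point function. At strong coupling one discards the kinetic term and solves what remains with a conformal ansatz. The second step produces a candidate for the infrared. Whether the theory reaches that candidate is a separate question, which involves all scales.

The question is sharper for the generalization introduced by Gross and Rosenhaus [4]. It has $f$ flavors of Majorana fermions, with $N_a=\kappa_aN$ of flavor $a$, and Gaussian random couplings,

$$H=\sum_I J_I\,(\chi^1_{i_1}\cdots\chi^1_{i_{q_1}})\cdots(\chi^f_{j_1}\cdots\chi^f_{j_{q_f}}).\tag{1.1}$$

The conformal ansatz $G_a=b_a\,\mathrm{sgn}(\tau)|J\tau|^{-2\Delta_a}$ leads to [4]

$$\sum_aq_a\Delta_a=1,\qquad \prod_bb_b^{q_b}=\frac{\kappa_a\prod_{b\ne a}q_b}{2\pi}(1-2\Delta_a)\tan\pi\Delta_a\quad\text{for all }a.\tag{1.2}$$

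Two difficulties appear for $f>1$. The interaction $\prod_aG_a^{q_a}$ is not convex, so there could be several saddles and a phase transition. Also, (1.2) fixes only a product of the $b_a$. The other combinations correspond to $f-1$ operators of dimension one, and could drift without limit as the temperature is lowered. The goal of this paper is to settle both issues.

Several earlier results are close to ours. At leading order in large $q_a$, the full equations were solved in [4]. The case $q_1=q_2=2$ was studied in the conformal limit in [5], and numerically at finite coupling in [6], where the conformal chaos exponent was also computed. Fraser-Taliente and Wheater [7] showed that equations such as (1.2) extremize the sphere free energy among conformal ansätze. For one flavor, the large $N$ free energy was established at high temperature in [8]. He [9] established it at all temperatures, and proved that the one-flavor equations have a unique physical solution. To our knowledge, neither uniqueness nor convergence to (1.2) has been shown for several flavors at finite $q_a$.

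In Sec. 2 we state the result and prove uniqueness, by showing that the action is convex in the logarithms of the Matsubara propagators. In Sec. 3 we express the entropy through running dimensions, write the specific heat as a sum of squares, and deduce the infrared limit. Comparing the two lowest frequency sectors on the thermal circle to obtain such a formula is an idea we borrow from the gradient formula of Friedan and Konechny [10]. In Sec. 4 we treat the chaos exponent. Two estimates needed in Sec. 3 are proved in Appendices A and B.

Our starting point throughout is the large $N$ equations of [4]. We do not rederive them from (1.1).

## 2. Two-Point Function

### 2.1 Generalized Model

We choose units in which $\beta=2\pi$, and define

$$\ell=\log\beta J,\qquad t_a=\frac{q_a}{\kappa_a},\qquad s=\sin\frac\tau2,\qquad c=\cos\frac\tau2 .$$

The letter $r$ runs over $\frac12,\frac32,\dots$, and $m,n$ run over the positive integers. Let $g^a_r=\int_0^{2\pi}G_a\sin r\tau\,d\tau$, and let $\sigma^a_r$ be the same coefficient of $\Sigma_a$. The Schwinger-Dyson equations of [4] are

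$$\frac1{g^a_r}=r+\sigma^a_r,\qquad \Sigma_a=\frac{t_aP}{G_a},\qquad P=\Big(\frac{\beta J}{2\pi}\Big)^2\prod_b\frac{G_b^{q_b}}{q_b}.\tag{2.1}$$

We call a function *spectral* if it has the form

$$G(\tau)=\int_0^\infty\rho(dx)\,\frac{\cosh x(\pi-\tau)}{2\cosh\pi x},\qquad\rho\ge0.\tag{2.2}$$

Its coefficients are the values at $\omega=r$ of $g(\omega)=\int\rho(dx)\,\omega/(\omega^2+x^2)$. A solution of (2.1) is *physical* if each $G_a$ is spectral with $\rho_a$ a probability measure. This is what the Lehmann representation requires.

We use three standard facts.

- A product of spectral functions is spectral. Frequencies $x$ and $y$ combine into $|x\pm y|$ with weights $\frac14(1\pm\tanh\pi x\tanh\pi y)$.
- By Nevanlinna's theorem, the functions $\zeta\omega+\int\rho(dx)\,\omega/(\omega^2+x^2)$ with $\zeta\geq 0$ are exactly those that are analytic with positive real part for $\mathrm{Re}\,\omega>0$, and real on the real axis.
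- Such a function is determined by its values at the half-integers. Hence $1/g(\omega)=\omega+\sigma(\omega)$ throughout the half-plane.

Define

$$\Phi(\Delta)=\frac\pi4(1-2\Delta)\tan\pi\Delta ,$$

which increases from $0$ to $\frac12$ on $[0,\frac12]$. The equations (1.2) for the dimensions say that $\sum q_a\Delta_a=1$ and $\Phi(\Delta_a)=t_ap_*$ for a common $p_*$. Under the hypotheses below, monotonicity gives exactly one solution with all $0<\Delta_a<\frac12$.

**Theorem.** *Let all $q_a\ge2$, let $\sum q_a\ge4$ be even, and let the $\kappa_a>0$ be arbitrary.*

1. *For every $\beta J$, (2.1) has exactly one physical solution. It is analytic in $\beta J$.*

2. *There are constants $b_a>0$ obeying (1.2) such that, as $\beta J\to\infty$,*
$$G_a(\tau)=b_a\left(\frac{\pi}{\beta J\sin(\pi\tau/\beta)}\right)^{2\Delta_a}(1+o(1)),\tag{2.3}$$
*uniformly for $\tau/\beta$ in compact subsets of $(0,1)$. For some $\alpha>0$, each Matsubara coefficient has relative error $O((\beta J)^{-\alpha})$.*

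3. *The entropy per fermion $S$ decreases strictly with $\beta J$, and $0\le S-S_0=O((\beta J)^{-2\alpha})$, where*
$$S_0=\frac12\log2-2\sum_a\kappa_a\int_0^{\Delta_a}\Phi(x)\,dx.\tag{2.4}$$

4. *The chaos exponent of the ladder kernel obeys $\liminf_{\beta J\to\infty}\beta\lambda_L\ge2\pi$.*

The value (2.4) is the weighted average of the known SYK entropies [2, 3, 11], as the conformal ansatz suggests [7]. What we prove is that the full solution attains it.

Below, $\lesssim$ and $\asymp$ hide constants that depend only on the $q_a$ and $\kappa_a$. We omit the flavor index when one flavor is being discussed.

### 2.2 The Kernel

Write

$$\langle F,F'\rangle=\pi\int_0^{2\pi}FF'\,d\tau,\qquad [X]=\pi\int_0^{2\pi}PX\,d\tau .$$

The rung of the ladder is $\Pi_{ab}=\partial\Sigma_a/\partial G_b$. For any functions $v_a$,

$$\sum_{a,b}\kappa_a\langle v_a,\Pi_{ab}v_b\rangle=[U(v)^2]-\sum_a\kappa_a\langle v_a,\Pi_av_a\rangle,\tag{2.5}$$

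where

$$U(v)=\sum_aq_a\frac{v_a}{G_a},\qquad \Pi_a=\frac{\Sigma_a}{G_a}.$$

The last term in (2.5) is the failure of convexity. We can control it because $q_a\ge2$ makes $\Pi_a$ a product of propagators, and therefore spectral.

Let $r_\pm=m\pm\frac12$, and let a subscript $\pm$ denote evaluation at $r_\pm$. We use three orthogonal bases, each with squared norm $\pi$ on $(0,2\pi)$:

$$\sin r\tau=s\,C^{(1)}_{2r-1}(c),\qquad \sin m\tau=s\,C^{(1)}_{2m-1}(c),$$

$$e_m=\frac{s^2\,C^{(2)}_{2m-2}(c)}{\sqrt{r_-r_+}}=\frac{r_+\sin r_-\tau-r_-\sin r_+\tau}{2s\sqrt{r_-r_+}}.$$

Here $C^{(j)}_k$ are Gegenbauer polynomials. If $F$ has coefficients $F_r$ in the first basis, then $cF$ in the second and $sF$ in the third have coefficients

$$\bar F_m=\frac{F_-+F_+}2,\qquad \nabla F_m=\frac{r_+F_--r_-F_+}{2\sqrt{r_-r_+}}.\tag{2.6}$$

In all three bases, multiplication by a spectral function $\Pi$ is a symmetric matrix $K$ with nonnegative entries. To see this, note that

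$$\cosh x(\pi-\tau)={}_2F_1(ix,-ix;\tfrac12;c^2)$$

has nonnegative Taylor coefficients, and that $c\,C_k^{(j)}$ is a positive combination of $C^{(j)}_{k\pm1}$. For any positive sequence $h$ we then have the usual ground state representation,

$$\sum_i\frac{(Kh)_i}{h_i}v_i^2-\sum_{i,j}K_{ij}v_iv_j=\sum_{i<j}K_{ij}h_ih_j\Big(\frac{v_i}{h_i}-\frac{v_j}{h_j}\Big)^2\ge0.\tag{2.7}$$

Since $\Pi G=\Sigma$, we may take $(h,Kh)$ to be $(g,\sigma)$, $(\bar g,\bar\sigma)$ or $(\nabla g,\nabla\sigma)$ in the three bases respectively.

### 2.3 Effective Action

We now prove part 1.

*Existence.* Given normalized spectral $G_a$, form $\Sigma_a$ and then $1/(\omega+\sigma_a(\omega))$. This is the transform of a probability measure with second moment $2\Sigma_a(0)$. That number is fixed, because $G_b(0)=\frac12$. We thus have a weakly continuous map of a compact convex set of measures into itself, and Schauder's theorem gives a physical solution.

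*Uniqueness.* Let $Z_r=rg_r$. Eliminating $\Sigma_a$ from the effective action of [4] gives

$$I=\frac12\log2+\sum_a\kappa_a\sum_r\big(Z^a_r-1-\log Z^a_r\big)+[1].\tag{2.8}$$

Its stationary points solve (2.1), and there $I=-\beta F/N$.

Suppose $g$ and $\tilde g$ are two physical solutions. For $0\le x\le1$, the function $g_a(\omega)^{1-x}\tilde g_a(\omega)^x$ has positive real part and behaves as $1/\omega$ at infinity. It is therefore again the transform of a normalized spectral function.

Put $\psi_r=\log(\tilde g_r/g_r)=O(r^{-2})$. Along the path, put $v_r=g_r\psi_r$ and define $\Sigma_a=t_aP/G_a$. By (2.5),

$$\frac{d^2I}{dx^2}=[U(v)^2]+\sum_a\kappa_a\Big(\sum_rZ_r\psi_r^2+\sum_r\frac{\sigma_r}{g_r}v_r^2-\langle v,\Pi v\rangle\Big)_a .$$

The last two terms together are nonnegative by (2.7). So $I$ is strictly convex along the path unless $\psi=0$. Both ends are stationary, so $\psi=0$.

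*Analyticity.* The linearization of (2.1) at the solution is the quadratic form

$$Q_0(v)=[U(v)^2]+\sum_a\kappa_aD_0(v_a),\qquad D_0(v)=\sum_r\frac{v_r^2}{g_r^2}-\langle v,\Pi v\rangle .\tag{2.9}$$

By (2.7), $D_0(v)\ge\sum_r rv_r^2/g_r$, so $Q_0$ has no zero mode.

Regard $G_a-\frac12$ as an element of the Sobolev space with norm $\sum r^2v_r^2$, which is closed under products. Near the solution, the map $g\mapsto g-1/(r+\sigma)$ is analytic. Its derivative is the identity plus a compact operator, and is injective, hence invertible.

The physical solution is continuous in $\ell$, by uniqueness and the compactness used above. It therefore coincides with the analytic branch given by the implicit function theorem. This proves part 1.

### 2.4 Running Dimensions

For each flavor define

$$d_m=\frac{Z_+-Z_-}{g_++g_-},\qquad\eta_m=\frac12-d_m,\qquad\text{so that}\qquad\frac{g_+}{g_-}=\frac{m-\eta_m}{m+\eta_m}.\tag{2.10}$$

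The conformal propagator $s^{-2\Delta}$ has $d_m=\Delta$ for all $m$. We therefore regard $d_m$ as the dimension at frequency $m$. It is positive because $\omega g(\omega)$ increases. From (2.1) and (2.6),

$$\nabla g=\frac{(1-d)\,\bar g}{\sqrt{r_-r_+}},\qquad\nabla\sigma=\frac{d\,\bar g}{g_-g_+\sqrt{r_-r_+}},\qquad\bar\sigma=\frac{\bar g}{g_-g_+}-m.\tag{2.11}$$

We will also need the analog of (2.9) for fluctuations that carry one unit of total frequency. For functions expanded in $\sin m\tau$, let

$$Q_1(v)=[U(v)^2]+\sum_a\kappa_aD_1(v_a),\qquad D_1(v)=\sum_m\frac{v_m^2}{g_-g_+}-\langle v,\Pi v\rangle .\tag{2.12}$$

Appendices A and B show that there is an $\epsilon>0$, independent of the temperature, such that for all flavors

$$0<d_m\le\tfrac12-\epsilon\quad\text{for all }m,\tag{2.13}$$

$$D_1(v)\ge\epsilon\,\sup_m\,(v_m/\bar g_m)^2.\tag{2.14}$$

## 3. Entropy

### 3.1 Entropy in Terms of Running Dimensions

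Stationarity of (2.8) gives $dI/d\ell=2[1]$, so $S=I-2[1]$. Introduce

$$p=[s^2],\qquad w_a=-2s\,\partial_\tau G_a .$$

Integration by parts shows that $w$ has coefficients $w_m=Z_+-Z_-=2d_m\bar g_m$.

Since $\sum_a\kappa_a\Sigma_a\partial_\tau G_a=\partial_\tau P$, another integration by parts gives

$$[1]-2p=[\cos\tau]=\sum_a\kappa_a\langle c\Sigma_a,w_a\rangle=\sum_a\kappa_a\sum_m\bar\sigma^a_mw^a_m .\tag{3.1}$$

Summation by parts gives

$$\sum_r(Z_r-1-\log Z_r)=\sum_mm\big(\log(Z_+/Z_-)-w_m\big).$$

Combine these with (2.11), and evaluate $t_ap=\langle s\Sigma_a,sG_a\rangle$ in the third basis. The result is

$$S=\frac12\log2-2p+\sum_a\kappa_a\sum_mL_m(d^a_m),\qquad t_ap=\sum_m\Phi_m(d^a_m),\tag{3.2}$$

where, with $\eta=\frac12-d$,

$$L_m(d)=m\log\frac{r_+(m-\eta)}{r_-(m+\eta)}-\frac{2dm^2}{m^2-\eta^2},\qquad\Phi_m(d)=\frac{1/4}{m^2-1/4}-\frac{\eta^2}{m^2-\eta^2}.$$

Both functions vanish at $d=0$, and

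$$\Phi_m'=\frac{2\eta m^2}{(m^2-\eta^2)^2},\qquad L_m'=2d\,\Phi_m',\qquad\sum_m\Phi_m=\Phi.\tag{3.3}$$

Because $\sum_a\kappa_at_a\Delta_a=1$, we may write $p=\sum_a\kappa_a\Delta_a\sum_m\Phi_m(d^a_m)$. Inserting this into (3.2) gives the exact formula

$$S-S_0=2\sum_a\kappa_a\sum_m\int_{\Delta_a}^{d^a_m}(x-\Delta_a)\,\Phi_m'(x)\,dx.\tag{3.4}$$

Every term is nonnegative by (2.13), and so

$$0\le S-S_0\lesssim\sum_{a,m}\frac{(d_m^a-\Delta_a)^2}{m^2}.\tag{3.5}$$

### 3.2 Specific Heat

Let $u_a=-\partial_\ell G_a$, with coefficients $u_r=g_r\varphi_r$, and abbreviate $U=U(u)$. Then $\partial_\ell P=(2-U)P$, and the specific heat per fermion is

$$C=-\frac{dS}{d\ell}=2[1-U].$$

Differentiating (2.1) with respect to $\ell$ gives, for the bilinear form associated with $Q_0$,

$$Q_0(u,v)=2[U(v)].\tag{3.6}$$

It also shows that $u_r/g_r^2$ is square summable. Together with $w_m=O(m^{-2})$, this makes all the sums below converge.

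The function $w$ obeys a similar equation. By the chain rule, $\sum_b\Pi_{ab}w_b=-2s\,\partial_\tau\Sigma_a$. The coefficients of the right side are

$$r_+\sigma_+-r_-\sigma_-=2\bar\sigma_m-\frac{w_m}{g_-g_+}.$$

Hence

$$Q_1(w,v)=2[c\,U(v)].\tag{3.7}$$

In a conformal theory we would have $w=cu$, so we compute $Q_1(w-cu)$. Define $E(u)=D_0(u)-D_1(cu)$. Then (3.1), (3.6) and (3.7) give

$$Q_1(w)=2[1]-4[s^2],\qquad Q_1(w,cu)=2[U]-2[s^2U],$$

$$Q_1(cu)=2[U]-[s^2U^2]-\sum_a\kappa_aE(u_a).$$

Combining these three equations,

$$\boxed{\,C=Q_1(w-cu)+[s^2(U-2)^2]+\sum_a\kappa_aE(u_a).\,}\tag{3.8}$$

It remains to write $E$ as a sum of squares. By definition,

$$E(u)=\sum_r\varphi_r^2-\sum_m\frac{\bar u_m^2}{g_-g_+}-\langle su,\Pi\,su\rangle .$$

By (2.7) in the third basis and (2.11), the last bracket equals

$$\sum_m\frac{d_m}{1-d_m}\frac{(\nabla u_m)^2}{g_-g_+}$$

minus a sum of squares. Put $\delta_m=\varphi_+-\varphi_-$. Using (2.10) and comparing the coefficients of $\varphi_-^2$, $\varphi_-\varphi_+$ and $\varphi_+^2$, one finds

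$$\frac{\bar u^2}{g_-g_+}+\frac d{1-d}\frac{(\nabla u)^2}{g_-g_+}+\frac{1-2d}{4(1-d)}\,\delta^2=\Big(\frac12+\frac1{4r_-}\Big)\varphi_-^2+\Big(\frac12-\frac1{4r_+}\Big)\varphi_+^2 .$$

Summed over $m$, the right side is exactly $\sum_r\varphi_r^2$. Therefore

$$E(u)\ge\sum_m\frac{1-2d_m}{4(1-d_m)}\,\delta_m^2.\tag{3.9}$$

This is why we need $d_m<\frac12$. All the terms in (3.8) are now nonnegative. Moreover $C>0$, because $U$ is continuous and vanishes at $\tau=0$.

Let $\xi_m=(w_m-\bar u_m)/\bar g_m$. This is $2d_m$ minus a weighted average of $\varphi_\pm$. Inserting (2.13) and (2.14) into (3.8), we obtain for every flavor

$$\sum_m\delta_m^2+\sup_m\xi_m^2+[s^2(U-2)^2]\lesssim C.\tag{3.10}$$

### 3.3 Infrared Limit

First we show that the flow does not end at a free theory. By (3.3), $0\le L_m\le\Phi_m$. At high temperature $p\to0$, so (3.2) gives $S\to\frac12\log2$. At any temperature, (3.2) also gives $2p\ge\frac12\log2-S$. Since $S$ strictly decreases, $p$ is bounded below for $\ell\ge0$. It is bounded above by (3.2). We take $\ell\ge0$ from now on.

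Next, (3.10) and Hardy's inequality,

$$\sum_m\frac1{m^2}\Big(\sum_{n\le m}|\delta_n|\Big)^2\le4\sum_m\delta_m^2,$$

show that the running dimension is nearly constant:

$$\sum_m\frac{(d_m-d_1)^2+(\varphi_--2d_1)^2}{m^2}\lesssim C.\tag{3.11}$$

We now show that the constant nearly solves (1.2). The second equation of (3.2) gives

$$\Phi(d_1^a)=t_ap+O(\sqrt C).\tag{3.12}$$

For the sum rule, write $[s^2U]=\sum_a\kappa_a\sum_m\nabla\sigma^a_m\nabla u^a_m$. By (2.6) and (2.11),

$$\nabla\sigma_m\nabla u_m=\varphi_-\Phi_m(d_m)+O(|\delta_m|/m).$$

So (3.10) and (3.11) give $[s^2U]=2p\sum_aq_ad_1^a+O(\sqrt C)$. On the other hand, $|[s^2(U-2)]|\le\sqrt{pC}$ by Cauchy-Schwarz and (3.8). Dividing by $p$,

$$\sum_aq_ad_1^a=1+O(\sqrt C).\tag{3.13}$$

On the range (2.13), $\Phi'$ is bounded above and below. So (3.12) says that $d_1^a-\Delta_a$ is a positive multiple, of order one, of $p-p_*$, up to $O(\sqrt C)$. Then (3.13) forces $p-p_*=O(\sqrt C)$, and hence $d^a_1-\Delta_a=O(\sqrt C)$.

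Combining this with (3.11) and (3.5) gives

$$S-S_0\lesssim C=-\frac{dS}{d\ell}.\tag{3.14}$$

This is an inequality of Łojasiewicz type. It integrates to $S-S_0\lesssim e^{-2\alpha\ell}$ for some $\alpha>0$, which proves part 3.

For part 2, apply Cauchy-Schwarz on unit intervals of $\ell$ to get $\int_\ell^\infty\sqrt C\,d\ell'\lesssim e^{-\alpha\ell}$. For each fixed $r$ we have shown that

$$-\partial_\ell\log g^a_r=\varphi^a_r=2\Delta_a+O(\sqrt C).$$

The error is integrable, so $(\beta J)^{2\Delta_a}g^a_r$ converges to a positive limit, with relative error $O(e^{-\alpha\ell})$. In particular, the normalizations do not drift.

By (3.4), $d_m^a\to\Delta_a$. The limiting coefficients are therefore those of a multiple of $s^{-2\Delta_a}$. The compactness statement of Appendix B.1 turns this into (2.3), uniformly on compact subsets of the strip $0<\mathrm{Re}\,\tau<2\pi$.

That statement also gives $1/g_r=\zeta r+\sigma_r$ for the rescaled limits. Here $\zeta=0$, because $1/g_r\asymp r^{1-2\Delta_a}$. Now set $r=\frac12$. The limit of $P$ is $(4s^2)^{-1}\prod_b(b_b^{q_b}/q_b)$, and

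$$\int_0^{2\pi}s^{1-2\Delta}d\tau\int_0^{2\pi}s^{2\Delta-1}d\tau=\frac{8\pi}{(1-2\Delta)\tan\pi\Delta}.$$

So $g_{1/2}\,\sigma_{1/2}=1$ is the second equation of (1.2). This proves part 2.

## 4. Four-Point Function

The out-of-time-order four-point function is governed by the retarded ladder kernel [2, 3, 6]. We act with it on functions $e^{\lambda(t_1+t_2)/2}F_a(t_1-t_2)$. The top of its spectrum is

$$k(\lambda)=\sup_F\frac{\sum_{a,b}\kappa_a\int dt\;\Pi_{ab}(\pi+it)\,F_aF_b}{\sum_a\kappa_a\int\frac{dx}{2\pi}\,|\tilde F_a(x)|^2\,|g_a(\frac\lambda2+ix)|^{-2}},\tag{4.1}$$

where $F_a$ is real and $\tilde F_a$ is its Fourier transform. The chaos exponent is $\lambda_L=\sup\{\lambda:k(\lambda)\ge1\}$. In our units the maximal value is $1$.

Fix $0<\lambda<1$. First evaluate (4.1) on the conformal solution, with the trial function

$$F_a=\Delta_a\,G_a(\pi+it)\cosh^{-\lambda}(t/2).$$

The sum rule in (1.2) gives

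$$\sum_b\Pi_{ab}F_b=(1-\Delta_a)\,\Sigma_a(\pi+it)\cosh^{-\lambda}(t/2).$$

The remaining integral is the one-flavor one [3, 6]. It follows from $g(\omega)\propto\Gamma(\omega+\Delta)/\Gamma(\omega+1-\Delta)$ and the Fourier transform $4^\nu|\Gamma(\nu+ix)|^2/\Gamma(2\nu)$ of $\cosh^{-2\nu}(t/2)$. The kernel multiplies $F_a$ by

$$\frac{1-\Delta_a}{\Delta_a}\,\frac{\Gamma(2-2\Delta_a)\,\Gamma(2\Delta_a+\lambda)}{\Gamma(2\Delta_a)\,\Gamma(2-2\Delta_a+\lambda)}.$$

This factor equals one at $\lambda=1$, and is strictly decreasing in $\lambda$ because $\Delta_a<\frac12$. So the quotient in (4.1) exceeds one. It still does after $\tilde F_a$ is cut off at large $|x|$.

Now use this cut-off function, multiplied by $(\beta J)^{-2\Delta_a}$, in the exact kernel. The denominator converges, because the rescaled $g_a$ converge locally uniformly for $\mathrm{Re}\,\omega>0$. The numerator converges by dominated convergence, since $|\Pi_{ab}(\pi+it)|\le\Pi_{ab}(\pi)$.

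Thus $k(\lambda)>1$ at all sufficiently low temperatures, which proves part 4. The matching upper bound is the chaos bound of [12], which we do not rederive.

## 5. Discussion

We have shown that the conformal solution of [4] is the infrared limit of the unique physical solution of the full equations. Within these equations there is no phase transition and no limit cycle, and the dimension-one operators produce no logarithms.

The hypothesis $q_a\ge2$ can be weakened. Suppose two flavors have $t_a=t_b$. Then $\Sigma_a=\Pi G_b$ and $\Sigma_b=\Pi G_a$ with the same spectral $\Pi$, so

$$g^a-g^b=g^ag^b\,K(g^a-g^b),\qquad g^ag^b\,K(g^a+g^b)<g^a+g^b .$$

The ratio $|g_r^a-g_r^b|/(g_r^a+g_r^b)$ tends to zero at large $r$. Evaluating these relations at its maximum shows that it vanishes. The two flavors then merge into a single one of order $q_a+q_b$.

The theorem therefore holds whenever each flavor with $q_a=1$ shares its value of $t_a$ with another flavor. This includes the colored SYK model. Some restriction is necessary: for $(q_1,q_2)=(1,3)$ and $\kappa_1<\frac1{10}$, (1.2) has no solution [4]. We have not treated an unpaired linear flavor.

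At large $q_a$, (2.4) becomes

$$S_0\approx\frac12\log2-\frac{\pi^2}{4\sum_aq_a^2/\kappa_a}.$$

This agrees with SYK of order $\sum q_a$ only when all the $t_a$ are equal, which qualifies a remark in Sec. 2.4 of [4].

Finally, our exponent $\alpha$ is not optimized. The dimension-two operator suggests $2\alpha=1$. Proving this for unequal flavors would require a sharp constant in (3.14).

## Appendix A. Monotonicity of the Propagator

Here we show that $d_m<\frac12$, which means that $g_r$ strictly decreases. For use in Appendix B we allow a general inverse temperature $\beta\le\infty$ and measures of infinite mass. We assume only that

$$\frac1{g(\omega)}=\zeta\omega+\sigma(\omega),\qquad\zeta\ge0,\qquad\Sigma=\Pi G,\tag{A.1}$$

where $G$, $\Sigma$ and $\Pi$ are spectral and $\Pi$ is not constant. Let $\rho$ and $\mu$ be the measures of $G$ and $\Pi$.

### A.1 No Local Maximum

We claim that there is no $\omega$ with $b\equiv\beta\omega/2\ge4$ at which $g'=0$ and $g''\le0$.

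Suppose there is, and rescale so that $\omega=1$. Put

$$h(x)=\frac{x^2-1}{(x^2+1)^2},\qquad h'(x)=\frac{2x(3-x^2)}{(x^2+1)^3}.$$

The two conditions become

$$\int h\,d\rho=0,\qquad\int xh'\,d\rho\ge0.\tag{A.2}$$

Let $T_x=\tanh bx$, with $T\equiv1$ if $b=\infty$. The product rule gives $\sigma'(1)=\frac12\iint h_y(x)\,\rho(dx)\,\mu(dy)$, where

$$h_y(x)=\tfrac12(1+T_xT_y)\,h(x+y)+\tfrac12(1-T_xT_y)\,h(x-y).$$

For each $y>0$ we will find constants $A_0$ and $B_0\ge0$ such that

$$h_y(x)>A_0\,h(x)+B_0\,xh'(x)\qquad\text{for all }x>0.\tag{A.3}$$

The weak inequality at $x=0$ follows by continuity. By (A.2), $\rho$ is not concentrated at zero, so $\int h_y\,d\rho>0$ for $y>0$. For $y=0$ the integral vanishes. Since $\Pi$ is not constant, $\sigma'(1)>0$. This contradicts $0=(1/g)'=\zeta+\sigma'$.

**The case $y\ge\frac14$.** Let $W_\pm=1+(x\pm y)^2$, so that $h(x\pm y)=(W_\pm-2)/W_\pm^2$. Then

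$$h_y=\frac{\overline W-2}{\overline{W^2}},$$

where the bar is the average with weights proportional to $\cosh b(x\pm y)/W_\pm^2$.

The function $\cosh(bu)/(1+u^2)^2$ increases for $u\geq0$, because $b\tanh bu\ge4\tanh u\ge4u/(1+u^2)$. So the weight of $W_+$ lies between $\frac12$ and $1$. The ratio is monotone in this weight, and therefore

$$h_y(x)\ge\min\left\{h(x+y),\ \frac{x^2+y^2-1}{(1+x^2+y^2)^2+4x^2y^2}\right\}.\tag{A.4}$$

If $y\ge1$, both entries are positive and we take $A_0=B_0=0$. If $\frac14\le y<1$, we take $A_0=(1-y^2)/(1+y^2)$ and $B_0=0$. There are two ranges of $x$.

- Let $x\le1$ and $v=x^2+y^2$. If $v>1$, both entries are positive while $h(x)\le0$. If $v\le1$, both entries are at least $-(1-v)/(1+v)^2$. This exceeds $A_0h(x)$, because
$$\frac{1-v}{1+v}\le A_0\,\frac{1-x^2}{1+x^2},\qquad\frac1{1+v}<\frac1{1+x^2}.$$

- Let $x>1$. The second entry exceeds $h(x)/(1+y^2)^2\ge A_0h(x)$. For the first entry, note that $h'\ge-h/2$ on $x\ge1$. This is clear for $x\le\frac54$, and beyond that it follows from
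$$2(1+x^2)^3\big(h'+\tfrac12h\big)=(x^2-2x-2)^2+4x-5 .$$
Hence $h(x+y)\ge e^{-y/2}h(x)\ge e^{-2y^2}h(x)>A_0h(x)$.

**The case $y<\frac14$.** Since $\tanh1>\frac34$, concavity gives $T_u\ge3u$ for $u\le\frac14$. In particular $\theta\equiv\tanh(2y)/T_y\le\frac23$. Write $t=T_xT_y$.

The function $e^{2x}h(x)$ is strictly convex for $x\ge0$, since

$$\tfrac12(1+x^2)^4(h''+4h'+4h)=1+2x^4(x-1)^2+10x(x-1)^2+x(3x^3-2x^2+2)>0 .$$

For $x\ge\frac14$ we bound it below at $x\pm y$ by its tangent at $x$. This gives $h_y>A(x)h+B(x)h'$, with

$$A(x)=\cosh2y-2y\sinh2y+t\,(2y\cosh2y-\sinh2y),$$

$$B(x)=yT_y\cosh(2y)\,(T_x-\theta).$$

Take $A_0=A(1)$ and $B_0=B(\sqrt3)/\sqrt3\ge0$. Since $A$ is nondecreasing, $(A-A_0)h\ge0$.

The function $B(x)-B_0x$ is concave and vanishes at $\sqrt3$. It is positive at $x=\frac14$, because $\frac34-\theta>(1-\theta)/(4\sqrt3)$. So for $x\ge\frac14$ it has the sign of $h'$. This proves (A.3) for $x\ge\frac14$.

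Now let $x<\frac14$. From $T_1T_y\ge\tanh2y$ we get $A_0\ge1/\cosh2y\ge1-2y^2$. From $\theta\ge\tanh2y$ we get $B_0\le yT_y/\sqrt3$. Since $-1\le h<0$ and $0\le h'\le6x$,

$$A_0h+B_0xh'\le h+2y^2+2\sqrt3\,x^2yT_y .$$

As a function of $x^2$, $h$ has second derivative at least $-10$ and first derivative at least $3-10x^2$. Expanding in the shifts $y^2\pm2xy$ and using $t\ge3xT_y$,

$$\begin{aligned}h_y-h&\ge y^2(3-5y^2-30x^2)+2xyt\,(3-10x^2-10y^2)\\&\ge y^2\big(\tfrac{43}{16}-30x^2\big)+\tfrac{21}2\,x^2yT_y .\end{aligned}$$

The difference between the two sides of (A.3) is therefore at least

$$y^2\big(\tfrac{11}{16}-30x^2\big)+7x^2yT_y\ge y^2\big(\tfrac{11}{16}-9x^2\big)>0 .$$

This completes the proof of (A.3), and of the claim.

### A.2 Matsubara Frequencies

Let $\beta=2\pi$, and suppose that $g_r$ either tends to zero or is nonincreasing. We show that it strictly decreases.

Suppose $g_r\le g_{r+1}$ for some $r\ge\frac32$. Under either hypothesis, some later coefficient is at most $g_{r+1}$. Then $g(\omega)$ has a local maximum at some $\omega>\frac32$, where $b=\pi\omega>4$. This was just excluded.

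For $r=\frac12$, use the fact that $\Pi$ strictly decreases on $(0,\pi)$:

$$\sigma_{3/2}-\sigma_{1/2}-\Pi(\tfrac\pi2)\,(g_{3/2}-g_{1/2})=4\int_0^\pi\big(\Pi(\tau)-\Pi(\tfrac\pi2)\big)\,G\,s\cos\tau\,d\tau>0 .$$

If $g_{3/2}\ge g_{1/2}$, this gives $\sigma_{3/2}>\sigma_{1/2}$, and (A.1) then gives $g_{3/2}<g_{1/2}$, a contradiction.

This argument applies to the solution of (2.1). Indeed $g_r\to0$, and $Z_r<1$ shows that no $G_b$ is constant, so $\Pi_a$ is not constant.

## Appendix B. Bounds Uniform in Temperature

### B.1 Compactness

Take any sequence of values of $\beta J$, together with scales $M$ that either equal $1$ or tend to infinity. Put $\gamma_a=g_a(M)$, and consider

$$\frac{G_a(\tau/M)}{M\gamma_a},\qquad\frac{\gamma_a\Sigma_a(\tau/M)}{M}.$$

These are spectral at inverse temperature $2\pi M$. Their transforms are $g_a(M\omega)/\gamma_a$ and $\gamma_a\sigma_a(M\omega)$, which are at most $1$ at $\omega=1$.

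Their measures, divided by $1+x^2$, thus have mass at most $1$. They converge weakly on $[0,\infty]$ along a subsequence. The functions and their transforms then converge locally uniformly, in the strip and in the half-plane respectively.

Mass at $x=\infty$ contributes a term linear in $\omega$ to a transform. For $g_a$ this is impossible, because $g_r$ decreases. So each limiting $G_a$ is nonzero, and $1/g_a=\zeta_a\omega+\sigma_a$ with $\zeta_a\ge0$. The relation $\Sigma_aG_a=t_a\Lambda\prod_bG_b^{q_b}$ survives in the limit, with one constant $\Lambda\ge0$ for all flavors.

There are two possibilities. If $\Lambda=0$, then $g_a\propto1/\omega$ for all $a$. If $\Lambda>0$, no $\Sigma_b$ vanishes, so no $G_b$ is constant, and (A.1) holds with nonconstant $\Pi_a$.

### B.2 Proof of (2.13)

Suppose $d^a_m\to\frac12$ along a sequence of temperatures and frequencies.

If $m$ stays bounded, take $M=1$. The limiting $g_r$ is nonincreasing and has two equal consecutive values. This rules out $\Lambda=0$, and then contradicts Appendix A.2.

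If $m\to\infty$, take $M=m$. The limit is at zero temperature and has $g'\le0$ everywhere. By (2.10), $g'(1)=0$, and so also $g''(1)=0$. This again rules out $\Lambda=0$, and then contradicts Appendix A.1.

### B.3 Proof of (2.14)

Put $\xi_m=v_m/\bar g_m$. By (2.7) and (2.11),

$$D_1(v)=\sum_mm\bar g_m\xi_m^2+\sum_{m<n}K_{mn}\,\bar g_m\bar g_n(\xi_m-\xi_n)^2,\tag{B.1}$$

where

$$K_{mn}=\frac2\pi\int\mu(dy)\,\frac{mn\,y\tanh\pi y}{\big(y^2+(m-n)^2\big)\big(y^2+(m+n)^2\big)}.\tag{B.2}$$

Define

$$Y_k=1+\sum_{n\ge k}K_{1n}\bar g_n,\qquad X_k=\frac1{Y_k}\sum_{n\ge k}K_{1n}\bar g_n\xi_n .$$

We first show that

$$m\,\bar g_m\,Y_{8m}\gtrsim1.\tag{B.3}$$

Note that $g_\pm\asymp\bar g_m\asymp g(m)$, since $\omega g(\omega)$ increases and $g(\omega)/\omega$ decreases. Split $\Pi=\Pi_<+\Pi_>$ according to whether $y\le m$ or $y>m$.

For $y\le m\le\omega$, the quantities $\omega^2+(x\pm y)^2$ are within a factor of $3$ of $\omega^2+x^2$. So the transform of $\Pi_<G$ is within a factor of $3$ of $\Pi_<(0)\,g(\omega)$. At $\omega=m$ this transform is at most $1/g(m)$. Hence for all $\omega\ge m$ it is at most $9g(\omega)/g(m)^2$.

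By (2.10) and (2.13), there is an integer $R$, independent of $m$ and of the temperature, such that $g(M\pm\frac12)\le g(m)/5$ for $M=Rm$. At these two frequencies, $\Pi_<$ supplies less than half of $1/g$. Averaging (2.1) over them gives

$$\frac1{2\bar g_M}\le M+\sum_nK^>_{Mn}\bar g_n .$$

Since $y>m$, (B.2) gives $K^>_{Mn}\lesssim MK^>_{1n}$. It also shows that $K^>_{1n}/n$ varies by only a bounded factor over $n<16m$. As $\omega g(\omega)$ increases, the terms with $n<8m$ are bounded by a constant times those with $8m\le n<16m$. Therefore $1/\bar g_M\lesssim MY_{8m}$, and (B.3) follows because $\bar g_M\le\bar g_m$.

Now (B.2) gives $K_{mn}\asymp mK_{1n}$ for $n\ge2m$. Apply Cauchy-Schwarz in (B.1) and use (B.3). For any choice of $k(m)$ between $2m$ and $8m$,

$$D_1(v)\gtrsim\sum_mm\bar g_mY_{k(m)}\,(\xi_m-X_{k(m)})^2\gtrsim\sum_m(\xi_m-X_{k(m)})^2 .\tag{B.4}$$

For $2^j\le m<2^{j+1}$, both $k=2^{j+2}$ and $k=2^{j+3}$ are allowed. There are $2^j$ such values of $m$, so

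$$|X_{2^{j+2}}-X_{2^{j+3}}|\lesssim2^{-j/2}\sqrt{D_1(v)} .$$

Also $X_k\to0$ as $k\to\infty$, because $K_{1n}$ and $v_n$ are both square summable. Summing the geometric series gives $|X_{2^{j+2}}|\lesssim\sqrt{D_1(v)}$. Then (B.4) gives $|\xi_m|\lesssim\sqrt{D_1(v)}$ for every $m$, which is (2.14).
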